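\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Test}{\operatorname{Test}}
\newcommand{\scan}{\operatorname{scan}}
\newcommand{\visit}{\operatorname{visit}}
\newcommand{\tab}{\operatorname{tab}}
\newcommand{\If}{\mathrel{\mathrm{if}}}
\newcommand{\Then}{\mathrel{\mathrm{then}}}
\newcommand{\Else}{\mathrel{\mathrm{else}}}

\begin{document}

\title[The cost of exhaustive search]{The cost of exhaustive search in higher-type computation}
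\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of infinite binary sequences is \emph{searchable} if a program can find an element of it that satisfies a given continuous predicate, whenever there is one. Escard\'o characterized the searchable sets and asked how fast the search can be. We study this question for sequential, purely functional programs, measuring a predicate by the size of its decision tree. With exceptions, linearly many calls to the predicate suffice. We prove that pure programs cannot do much better than brute force: for every $\epsilon>0$, every pure search program for the Cantor space applies some predicate on $n$ bits, with a decision tree of polynomial size, to $\exp(n^{1-\epsilon})$ different points. For trees of quasi-polynomial size the bound is $\exp(\Omega(n/\log^3 n))$. This holds under call-by-name, call-by-value and call-by-need. It leads to a dichotomy: a searchable set can be searched by testing polynomially many points if and only if its Vapnik--Chervonenkis dimension is finite, and otherwise trees of size $S$ force $\exp(\Omega(S^{1/4}))$ tests. We also show that lazy evaluation gives an exponential speed-up for the one-point compactification of the natural numbers.
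\end{abstract}

\maketitle

\section{Introduction}

\noindent
Some infinite sets can be searched in finite time. Berger~\cite{berger} wrote a purely functional program that does this for the Cantor space $2^\omega$, and Escard\'o~\cite{escardo08} showed that the searchable sets of total functionals are precisely the computable images of that space. This leaves the following question:
\begin{quote}
\em How much work does exhaustive search require, and for which infinite sets is it small?
\end{quote}
The question of speed is raised in~\cite{escardo07}, together with experiments in which lazy programs perform remarkably well, and is left open in \cite[Sections 8.9--8.10]{escardo08}.

A sequential predicate on $2^\omega$ reads finitely many bits of its argument, each chosen in the light of the previous ones, and so is described by a decision tree. The leaves of the tree are the cases that the predicate distinguishes, and we take their number as its size. Backtracking considers each case once. In a language with exceptions or local state, backtracking can be programmed once and for all, with the predicate as a black box, because one can find out which bits it reads.

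A pure program cannot find this out, but it can react to it. It can supply an argument whose $i$th bit is computed by further calls to the predicate, so that these calls happen only if bit $i$ is read. In this way the programs of Berger and Escard\'o avoid work on bits that the predicate ignores. One might hope that a more ingenious use of nested calls, helped by lazy evaluation, would match backtracking up to a polynomial. Our main result is that no pure program comes close (Section~\ref{lower}):
\begin{quote}
\em For every $\epsilon>0$ there is $c$ such that, for all large $n$, every pure search program for the Cantor space applies some predicate on the first $n$ bits, of size at most $n^c$, to at least $\exp(n^{1-\epsilon})$ different points.
\end{quote}
With predicates of size $n^{O(\log n)}$, the bound becomes $\exp(\Omega(n/\log^3 n))$. For comparison, there are only $2^n$ ways to fill in the bits. Because we count \emph{different} points, the bound is unaffected by sharing or tabulation of results. Here a pure program is a term of PCF, without parallel operations, evaluated by name, by value or by need.

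We then consider an arbitrary searchable set $K\subseteq 2^\omega$. We construct a search program that tests at most one point for each pattern that elements of $K$ exhibit on the bits occurring in the tree. Together with the lower bound, this gives a dichotomy (Section~\ref{characterization}):
\begin{quote}
\em If $K$ has finite Vapnik--Chervonenkis dimension $d$, predicates of size $S$ can be searched by testing $S^d$ points. Otherwise every pure program tests $\exp(\Omega(S^{1/4}))$ points in the worst case.
\end{quote}
This upper bound counts points rather than calls, and the program may test a point many times. For the number of calls under lazy evaluation we have a second characterization, in which the largest index $n$ in the tree counts towards the size of the input. That number can be made quasi-polynomial if and only if $K$ has quasi-polynomially many prefixes of length~$n$.

Finally, although laziness does not help with the Cantor space, it can matter a great deal. The one-point compactification of the natural numbers can be searched with linearly many calls by need, whereas every program for it makes $\exp(S^{\Omega(1)})$ calls by name or by value (Section~\ref{nosharing}).

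The lower bounds rest on a structural fact (Section~\ref{forest}). If several unsatisfiable predicates read overlapping sets of bits, then the runs of a pure program on them have a call in common, and the argument of that call has to agree with a given hidden point in certain places. We arrange that each predicate is independent of some part of the data that specify this agreement. A small set of tested points cannot be correlated with data on which it does not depend, and so one of the sets must be large.

Section~\ref{background} collects standard material, and Section~\ref{definitions} defines the measures of cost. Section~\ref{technical} discusses extensions and open questions, and Section~\ref{conclusion} compares our characterization with the topological one.

\subsection*{Related work}
Normann~\cite{normann} and Longley~\cite{longley07} showed that the total functionals definable in a language are largely independent of its parallel or imperative features. Much less is known about their cost. Pippenger~\cite{pippenger} proved a logarithmic gap between pure and impure Lisp for an on-line problem, and Bird, Jones and de Moor~\cite{bird} showed that laziness removes that gap. Buss and Kapron~\cite{buss} and Royer~\cite{royer} study other questions about the cost of sequentiality at higher types.

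The closest work is that of Hillerstr\"om, Lindley and Longley~\cite{hll20,hll24}. For predicates that read all of $n$ bits, they show that counting solutions takes time $\Omega(n2^n)$ in call-by-value PCF and $O(2^n)$ with effect handlers. This gap is logarithmic in the size of the tree and, unlike ours, persists in the presence of state and exceptions. Their predicates leave no room for the pruning that Berger's program performs, and it is the extent of such pruning that we bound.

The use of effects to observe a functional is well known~\cite{longley99}. The forest of calls in Section~\ref{forest} is a fragment of the innocent strategy~\cite{hylandong}, or nested sequential procedure~\cite{longleynormann}, of a program, and is close to the trees of \cite[Section 8.1]{escardo08}. The estimate in Section~\ref{lower} combines a hybrid argument with the random-sign technique of statistical learning theory~\cite{vc,massart}.

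\section{Background}\label{background}

We write $2=\{0,1\}$ for the booleans, and $\log$ for the logarithm to base~$2$.

\subsection{Searchable sets of sequences}\label{searchable}
We work with PCF, with ground types $o$ and $\iota$ of booleans and natural numbers, and with its Scott model, which is computationally adequate~\cite{plotkin}. A sequence is identified with a strict function of type $\iota\to o$. A predicate $p$ of type $(\iota\to o)\to o$ is \emph{defined on} $K\subseteq2^\omega$ if $p(\alpha)\neq\bot$ for all $\alpha\in K$. An \emph{existential quantification functional} for $K$ maps every such $p$ to $1$ if $p(\alpha)=1$ for some $\alpha\in K$, and to $0$ otherwise. By \cite[Sections 5--6]{escardo08}, a non-empty set $K$ has a computable quantification functional if and only if it is searchable, and in this case it is compact.

An \emph{assignment} is a finite partial function $s$ from $\N$ to $2$. We write $K_s$ for the set of elements of $K$ that extend $s$, and call $s$ \emph{consistent} if $K_s\ne\emptyset$. For searchable $K$, consistency is decidable. If $p$ is defined on $K$ then, by continuity and compactness, there is a number $N$ such that $p(f)=p(\alpha)$ whenever $\alpha\in K$ and $f$ is a possibly partial function that agrees with $\alpha$ below~$N$. We call $N$ a \emph{modulus} of~$p$.

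\subsection{Decision trees and their evaluation}\label{trees}
A \emph{tree} is a finite binary decision tree $T$. Its leaves are labelled by booleans and its inner nodes by indices $i\in\N$, with no index repeated along a branch. We write $|T|$ for the number of leaves and $\var(T)$ for the set of indices, so that $|\var(T)|<|T|$. The tree is \emph{over} $I$ if $\var(T)\subseteq I$. Any $\alpha\in2^I$ then determines a branch, and we say that $T$ \emph{reads} the indices of that branch on~$\alpha$.

A tree is \emph{null} if all its leaves are labelled by $0$, and $\zero$ is the null tree with one leaf. For an assignment $s$, the tree $U_s$ reads $\dom s$ in increasing order, returns $0$ at the first disagreement with $s$, and returns $1$ if there is none.

We add to PCF a constant $\PP$ of type $(\iota\to o)\to o$. To evaluate a term \emph{on $T$} is to evaluate it with the additional rule
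\[ \PP A\to T[A]. \]
Here $T[A]=b$ if $T$ is a leaf $b$, and $T[A]$ is $\If A\,i\Then T''[A]\Else T'[A]$ if $T$ has root $i$ and subtrees $T',T''$. The constant $\PP$ then denotes the same as $\lambda f.T[f]$. Each use of the rule is a \emph{call}, with \emph{argument} $A$. Under call-by-value, $A$ is required to be a value.

Both call-by-name and call-by-value have the following properties.
\begin{enumerate}
\item[(E1)] The evaluation of a closed ground term is independent of $T$ up to its first call, if there is one. At that point the term is $E[\PP A]$, for an evaluation context $E$ and a closed term~$A$.
\item[(E2)] For a closed ground term $M$, the evaluation of $E[M]$ consists of that of $M$, followed, if this gives a constant $b$, by that of $E[b]$.
\end{enumerate}
Evaluation is by name unless we say otherwise.

\subsection{Evaluation with sharing}\label{heaps}
We use a liberal version of Launchbury's semantics~\cite{launchbury}, with no prescribed order of evaluation. A \emph{heap} is a finite system of equations $x=M$, one for each of a set of typed \emph{locations} $x$, in which the free variables of each $M$ are locations. Cycles are allowed. We extend call-by-name evaluation so that a location in evaluation position \emph{unfolds} to its right-hand side. A heap may be changed by the following steps.
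\begin{enumerate}
\item[(S1)] Replace $x=M$ by $x=M'$, where $M\to M'$ is one step of this evaluation.
\item[(S2)] Replace a subterm $L$ of a right-hand side, whose free variables are all locations, by a new location $y$, and add the equation $y=L$.
\item[(S3)] Replace $x=\Y L$ by $x=L\,x$, where $\Y$ is the fixed-point combinator.
\end{enumerate}
An \emph{execution} of a closed ground term $M$, with result $b$, is a sequence of steps from the heap $\{x_0=M\}$ to a heap that contains the equation $x_0=b$.

Call-by-need puts each argument and each recursive definition in a location, and evaluates it there when it is first needed. Call-by-value can be seen as doing so with each argument before it is passed. Thus both give rise to executions.

Locations denote the components of the least solution of the heap. By the usual fixed-point identities, no step changes the denotation of an existing location.

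\subsection{Traces and random signs}
For finite $V\subseteq\N$, the restrictions to $V$ of the elements of $K$ form the set $K|_V$ of \emph{traces}. The set $K$ \emph{shatters} $V$ if $K|_V=2^V$, and its \emph{Vapnik--Chervonenkis (VC) dimension} is the supremum of the sizes of the sets it shatters.

\begin{lem}[\cite{sauer,shelah,vc}]\label{sauer}
If $K$ shatters no subset of $V$ with more than $d$ elements, then $K|_V$ has at most $\sum_{j\le d}\binom{|V|}{j}\le(|V|+1)^d$ elements.
\end{lem}

\begin{lem}[\cite{massart}]\label{signs}
If $\xi_1,\dots,\xi_m$ are independent uniform signs $\pm1$, and $\mathcal A\subseteq[-1,1]^m$ is a non-empty set with at most $M$ elements, then
\[ \E\max_{a\in\mathcal A}\sum_i a_i\xi_i\le\sqrt{2m\ln M}. \]
\end{lem}
\begin{proof}
Let $z$ be the left-hand side. For every $t>0$, Jensen's inequality gives $e^{tz}\le\sum_{a}\prod_i\cosh(ta_i)\le Me^{t^2m/2}$. Take logarithms and optimize~$t$.
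\end{proof}

\section{Calls and tested points}\label{definitions}

\begin{defi}
A \emph{program} is a closed PCF term $F$, not containing $\PP$, that takes a predicate to an element of a ground type. To run $F$ on a tree $T$ is to evaluate $F\,\PP$ on~$T$.
\begin{enumerate}
\item $F$ is a \emph{quantifier} for $K$ if it denotes an existential quantification functional for~$K$.
\item $F$ \emph{decides} $K$ if, on every tree $T$, it returns $1$ if $T$ accepts some element of $K$, and $0$ otherwise. \qed
\end{enumerate}
\end{defi}
By adequacy, a quantifier for $K$ decides $K$. Our pure algorithms will be quantifiers, and our lower bounds will assume only the weaker property. A selection functional $\varepsilon$, which returns a solution if there is one, gives the quantifier $\lambda p.p(\varepsilon(p))$.

\begin{defi}
A call with argument $A$ \emph{tests} the point of $\{0,1,\bot\}^\omega$ whose $i$th component is the denotation of $A\,i$. We write $\Test(F,T)$ for the set of points tested when $F$ is run on $T$ by name. \qed
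\end{defi}

The size of $\Test(F,T)$ is a lower bound for the number of calls, and hence for the running time, whatever sharing takes place:

\begin{lem}\label{sharing}
If $F\,\PP$ has an execution on $T$ with result $b$, then $F$ returns $b$ on $T$ by name, and every point of $\Test(F,T)$ is tested by some call of the execution.
\end{lem}
\begin{proof}
For a heap $\Gamma$, let $R(\Gamma)$ be the call-by-name evaluation of $x_0$, with locations unfolded according to the fixed heap~$\Gamma$. We show, by backward induction along the execution, that $R(\Gamma)$ returns $b$ and tests only points that the execution tests. This is clear for the last heap, and for the first it is the claim. Consider a step from $\Gamma$ to~$\Gamma'$.

For (S1), we obtain $R(\Gamma)$ from $R(\Gamma')$ by replacing each unfolding $E[x]\to E[M']$ by the two steps $E[x]\to E[M]\to E[M']$. If the second of these is a call, it tests the same point as the step of the execution.

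For (S2), we obtain $R(\Gamma)$ from $R(\Gamma')$ by substituting $L$ for $y$ and omitting the unfoldings of~$y$.

For (S3), call a term an \emph{expansion} of another if it arises from it by finitely many replacements of an occurrence of $x$ by $\Y L$. Expansion preserves denotations. An expansion of $x$ is either $x$, which unfolds to $\Y L$ in $\Gamma$, or $\Y L'$ for an expansion $L'$ of $L$. In both cases it evaluates in $\Gamma$, without calls, to an expansion of $L\,x$. This matches the unfoldings of $x$ in $R(\Gamma')$, and every other step is matched by the same rule. Hence $R(\Gamma)$ follows $R(\Gamma')$ up to expansion and tests the same points.
\end{proof}

In particular, a program that decides $K$ by value or by need also decides it by name. The following two known algorithms are our points of comparison.

\begin{example}[Backtracking]\label{exceptions}
Suppose that the language has exceptions. To search $K_s$, return $0$ if $s$ is inconsistent, and otherwise evaluate
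\[ p(\lambda i.\If i\in\dom s\Then s(i)\Else\mathrm{raise}\ i). \]
If this returns a value, that is the answer. If it raises $i$, search $K_{s[i\mapsto0]}$ and $K_{s[i\mapsto1]}$. Starting from the empty assignment, this makes at most one call for each node of $T$, and so fewer than $2|T|$ calls. For $K=2^\omega$, the time is polynomial in $|T|$ and the lengths of the indices. \qed
\end{example}

\begin{example}[Berger's algorithm with a table]\label{bergertable}
Lazy evaluation can tabulate a function on $\N$, using the arrangement of a sequence as a binary tree from \cite[Section 8.10]{escardo08}:
\begin{align*}
\tab(f)={}&\mathrm{let}\ x=f(0),\ l=\tab(\lambda i.f(2i+1)),\ r=\tab(\lambda i.f(2i+2))\\
&\mathrm{in}\ \lambda i.\If i=0\Then x\Else\ \If i\text{ is odd}\Then l(\tfrac{i-1}2)\Else r(\tfrac{i-2}2).
\end{align*}
This agrees with $f$ on $\N$ and, by need, evaluates each $f(i)$ at most once.

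Let $K$ be searchable, and call a binary word a \emph{prefix} if some element of $K$ begins with it. For prefixes $u$, coded as numbers, define
\[
e=\tab(\lambda u.p(S(u))),\qquad S(u)(i)=\If i<|u|\Then u_i\Else S(u\,x_u)(i),
\]
where $x_u=0$ if $u0$ is a prefix and either $u1$ is not a prefix or $e(u0)=1$, and $x_u=1$ otherwise. Let $N$ be a modulus of $p$. By downward induction on $|u|\le N$, the sequence $S(u)$ agrees below $N$ with an element of $K_u$, which satisfies $p$ if any element of $K_u$ does. So the value of $e$ at the empty word gives a quantifier for~$K$. On a tree over $\{0,\dots,n-1\}$, it makes at most one call by need for each prefix of length at most $n$. For the Cantor space this is fewer than $2^{n+1}$ calls. \qed
\end{example}

\section{The forest of calls of a program}\label{forest}

In this section we fix a finite set $I\subseteq\N$ and a program $F$ that terminates on every tree over $I$. Evaluation is either by name throughout or by value throughout. We show that the runs of $F$ on all null trees over $I$ are parts of a single structure.

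For a closed ground term $M$, let $\val(M)$ be its result on the tree $\zero$, if there is one. The calls made in that evaluation are the \emph{principal calls} of~$M$.

\begin{defi}
The \emph{forest of calls} is generated as follows. Its roots are the principal calls of $F\,\PP$. If a node $v$ has argument $A_v$ and $i\in I$, the \emph{$i$-children} of $v$ are the principal calls of $A_v\,i$. Different occurrences count as different nodes, and the roots, like the $i$-children of a node, are ordered by time. We put
\[ \alpha_v(i)=\val(A_v\,i)\qquad(i\in I). \]
A node is \emph{reached} on a null tree $T$ over $I$ if it is a root, or if it is an $i$-child of a reached node $v$ and $T$ reads $i$ on $\alpha_v$. \qed
\end{defi}

\begin{lem}\label{reached}
Every $\alpha_v$ is defined on the whole of $I$. For any null tree $T$ over $I$, the calls made by $F$ on $T$ are in bijection with the nodes reached on $T$. Under call-by-name, the point tested by the call $v$ agrees with $\alpha_v$ on~$I$.
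\end{lem}
\begin{proof}
Suppose that a closed ground term $M$ terminates on a null tree $T$. We claim that its result is $\val(M)$, and that its evaluation is obtained from that on $\zero$ by replacing each step $\PP A\to0$ by the evaluation of $\PP A$ on~$T$. Indeed, by (E1) the two evaluations coincide up to the first call $E[\PP A]$. Since $T$ is null, this call returns $0$, and by (E2) both evaluations resume from $E[0]$. The claim follows by induction on the length of the evaluation.

The evaluation of $\PP A$ on $T$ follows a branch of $T$, evaluating $A\,i$ once for each index $i$ of the branch, and the claim applies to these terms too. Repeated application gives the bijection.

Now let $C$ be the null tree that always reads the whole of $I$. Since $F$ terminates on $C$, induction on the depth of $v$ shows that every node $v$ is reached on $C$ and that $A_v\,i$ returns $\alpha_v(i)$ on $C$ for every $i\in I$. In particular, $\alpha_v(i)$ is defined. Finally, the denotation of $C$ is below that of any null tree $T$ over $I$. So, by monotonicity, $A_v\,i$ also denotes $\alpha_v(i)$ when $\PP$ is interpreted by~$T$.
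\end{proof}

The forest has to be prepared for a solution anywhere, even though none is found on a null tree. For an assignment $s$ with $\dom s\subseteq I$, say that a node $v$ is \emph{$s$-successful} if $\PP A_v$ returns $1$ on the tree~$U_s$.

\begin{lem}\label{descent}\leavevmode
\begin{enumerate}
\item If $F$ has different results on $\zero$ and $U_s$, then some root is $s$-successful.
\item If $v$ is $s$-successful, $i\in\dom s$ and $\alpha_v(i)\ne s(i)$, then $v$ has an $s$-successful $i$-child $w$ such that the evaluation of $\PP A_w$ on $U_s$ is shorter than that of~$\PP A_v$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $M$ terminates on $\zero$ and on $U_s$, with different results. By (E1) and (E2), the second evaluation follows the first for as long as the principal calls return $0$. So some principal call of $M$ returns $1$ in the course of the evaluation of $M$ on $U_s$. For (1), take $M=F\,\PP$. For (2), take $M=A_v\,i$. Since $\PP A_v$ returns $1$ on $U_s$, its evaluation properly contains that of $M$, with result $s(i)$, whereas $\val(M)=\alpha_v(i)$.
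\end{proof}

\begin{defi}
A program is \emph{sensitive on $I$} if it terminates on every tree over $I$ and, for every $\beta\in2^I$, has different results on $\zero$ and~$U_\beta$. \qed
\end{defi}
A program that decides $K$ is sensitive on every finite set shattered by $K$. The following lemma is the only property of programs needed for the main theorem.

\begin{lem}\label{common}
Let $F$ be sensitive on $I$, let $\beta\in2^I$, and let $\mathcal T$ be a non-empty set of null trees over $I$. There is a node $v$, reached on every tree in $\mathcal T$, such that $\alpha_v$ agrees with $\beta$ at every index that all trees in $\mathcal T$ read on~$\alpha_v$.
\end{lem}
\begin{proof}
Consider the $\beta$-successful nodes that are reached on every tree in $\mathcal T$. There is at least one, by Lemma~\ref{descent}(1). Choose such a node $v$ for which the evaluation of $\PP A_v$ on $U_\beta$ is shortest. If all trees in $\mathcal T$ read $i$ on $\alpha_v$, then the $i$-children of $v$ are reached on all of them. Hence $\alpha_v(i)=\beta(i)$, for otherwise Lemma~\ref{descent}(2) would contradict the choice of~$v$.
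\end{proof}

\section{Near-optimality of brute force}\label{lower}

\begin{thm}\label{main}
Let $k\ge2$, $r\ge1$ and $n=k^r$, and let $F$ be sensitive on a set $I$ of $n$ indices. Then there is a null tree $T$ over $I$ such that
\[ |T|\le30\,n^r\qquad\text{and}\qquad|\Test(F,T)|\ge\exp\Bigl(\frac{n}{50\,k\,r^3}\Bigr). \]
\end{thm}

We give each index a random height between $0$ and $r$, choose a random point $\beta$, and apply Lemma~\ref{common} to a suitable set of trees. The resulting point will agree with $\beta$ at all indices of height $r$. If few points are tested, it cannot do noticeably better than chance at height $0$, and it cannot do noticeably better at height $l$ than at height $l-1$. These three facts are incompatible.

\subsection{The trees}
Identify $I$ with $\{0,\dots,n-1\}$. A \emph{block of level $l$}, for $0\le l\le r$, is a subinterval of $I$ of the form $[jk^l,(j+1)k^l)$. A block $B$ of level $l\ge1$ is the union of $k$ blocks of level $l-1$, which we denote by $B_0,\dots,B_{k-1}$ in increasing order. For $1\le l\le r$ and $a<k$, let
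\[ X_{l,a}=\bigcup\{B_a\mid B\text{ is a block of level }l\}. \]
For each $l$, these sets partition $I$ into $k$ parts of size $n/k$.

The trees depend on two parameters, a point $\beta\in2^I$ and a \emph{height function} $h\colon I\to\{0,\dots,r\}$. Put
\[ H_l=\{i\in I\mid h(i)\ge l\},\qquad\text{so that}\qquad I=H_0\supseteq H_1\supseteq\dots\supseteq H_r. \]
An \emph{error} of $\alpha\in2^I$ is an index $i$ with $\alpha(i)\ne\beta(i)$.

We describe null trees by procedures that read bits of $\alpha$. When a procedure asks for a bit a second time, the tree uses the value it already has. The procedure $\scan(X)$ reads the indices in $X$ in increasing order until it meets an error, and reports whether it did. For a block $B$ of level $0$, the procedure $\visit(B)$ reads the only index in $B$. For a block of level $l\ge1$, it is the following loop:
\begin{quote}
for $j=0,\dots,k-1$:\\
\hspace*{1.5em}if $\scan(B_j\cap H_l)$ meets an error, run $\visit(B_j)$ and leave the loop.
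\end{quote}

\begin{defi}
The tree $T_0$ is the null tree given by $\visit(I)$. For $1\le l\le r$ and $a<k$, the tree $T_{l,a}$ is defined in the same way, with one change. In every block $B$ of level $l$, iteration $j=a$ of the loop omits the scan, runs $\visit(B_a)$ unconditionally, and does not leave the loop. We write $\mathcal T(\beta,h)$ for the set consisting of $T_0$ and the trees $T_{l,a}$. \qed
\end{defi}

Thus $T_{l,a}$ does not need to know which indices of $B_a$ belong to $H_l$. It covers both outcomes of the omitted scan, and this is affordable because it happens at most once on each branch.

\begin{lem}\label{properties}\leavevmode
\begin{enumerate}
\item Every tree in $\mathcal T(\beta,h)$ has at most $30\,n^r$ leaves.
\item If $\alpha$ has an error in $H_r$, then some error of $\alpha$ is read on $\alpha$ by all trees in $\mathcal T(\beta,h)$.
\item $T_0$ does not depend on the values of $\beta$ at indices of height $0$.
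\item $T_{l,a}$ is unchanged if the heights of some indices in $X_{l,a}$ are changed from $l-1$ to $l$ or from $l$ to $l-1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): Leaves correspond to runs of the procedure. A run of the unmodified procedure at level $l\ge1$ is determined by the error at which the scanning stops, if any, and the run of the visit that follows. So there are at most $s_l$ runs, where $s_0=2$ and $s_l=(k^l+1)s_{l-1}$. Since $\prod_{j\ge1}(1+k^{-j})\le e$, we have $s_l\le2e\,k^{l(l+1)/2}$. The modification at level $l$ adds one visit at level $l-1$, and so multiplies the bounds for levels $l$ and above by $s_{l-1}$. Hence the number of leaves is at most
\[ s_{r-1}s_r\le4e^2k^{r^2}\le30\,n^r. \]

(2): We show by induction on $l$ that, if $B$ has level $l$ and $\alpha$ has an error in $B\cap H_l$, then some error is read by all versions of $\visit(B)$. This is clear for $l=0$. For $l\ge1$, let $j$ be least such that $B_j\cap H_l$ contains an error. No version leaves the loop before iteration $j$, because the earlier scans meet no error and a modified iteration does not leave the loop. At iteration $j$, modified or not, every version runs $\visit(B_j)$. Since $H_l\subseteq H_{l-1}$, the induction hypothesis applies to~$B_j$.

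(3): The point $\beta$ is consulted only in scans, which involve only indices in $H_1$.

(4): Such a change affects no set $H_j$ with $j\ne l$, and affects $H_l$ only within $X_{l,a}$. The scans that would use $H_l\cap X_{l,a}$ are the omitted ones.
\end{proof}

\subsection{The estimate}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be the largest value of $|\Test(F,T)|$ for $T\in\mathcal T(\beta,h)$, over all $\beta$ and $h$. By Lemma~\ref{properties}(1), it suffices to bound $M$ from below. For each such $T$, the set
\[ \mathcal A(T)=\{\alpha_v\mid v\text{ is reached on }T\}\subseteq2^I \]
depends only on $F$ and $T$, and has at most $M$ elements by Lemma~\ref{reached}. By Lemmas~\ref{common} and~\ref{properties}(2), for each $\beta$ and $h$ we can choose a point
\[ \alpha=\alpha(\beta,h)\in\bigcap_{T\in\mathcal T(\beta,h)}\mathcal A(T) \]
that has no error in $H_r$. Let $N_l$ be the number of its errors of height exactly $l$, so that $N_r=0$.

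Now choose all the values $\beta(i)$ and $h(i)$ independently and uniformly at random. The expected number of indices of any given height is $\nu=n/(r+1)$.

\medskip\noindent\emph{Height $0$.}
Let $Z$ be the set of indices of height $0$. Condition on $h$ and on the values of $\beta$ outside $Z$. This determines $T_0$, by Lemma~\ref{properties}(3), and the signs $\xi_i=(-1)^{\beta(i)}$ for $i\in Z$ remain independent and uniform. We have
\[ |Z|-2N_0=\sum_{i\in Z}(-1)^{\alpha(i)}\xi_i\le\max_{\alpha'\in\mathcal A(T_0)}\sum_{i\in Z}(-1)^{\alpha'(i)}\xi_i. \]
By Lemma~\ref{signs}, the conditional expectation of this is at most $\sqrt{2|Z|\ln M}$. By concavity of the square root,
\begin{equation}\label{base}
\nu-2\,\E N_0\le\sqrt{2\nu\ln M}\le\sqrt{k\nu\ln M}.
\end{equation}

\medskip\noindent\emph{Heights $l-1$ and $l$.}
Fix $1\le l\le r$ and $a<k$, and let $J$ be the set of indices in $X_{l,a}$ of height $l-1$ or $l$, so that $\E|J|=2\nu/k$. Condition on $\beta$, on $J$, and on the heights outside $J$. This determines $T_{l,a}$, by Lemma~\ref{properties}(4). For $i\in J$, put $\xi_i=1$ if $h(i)=l-1$, and $\xi_i=-1$ if $h(i)=l$. These signs remain independent and uniform. The contribution of $X_{l,a}$ to $N_{l-1}-N_l$ is
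\[ \sum_{i\in J}|\alpha(i)-\beta(i)|\,\xi_i\le\max_{\alpha'\in\mathcal A(T_{l,a})}\sum_{i\in J}|\alpha'(i)-\beta(i)|\,\xi_i. \]
As before, its expectation is at most $\sqrt{2\,\E|J|\ln M}=2\sqrt{(\nu/k)\ln M}$. Summing over $a$,
\begin{equation}\label{step}
\E N_{l-1}-\E N_l\le2\sqrt{k\nu\ln M}.
\end{equation}

\medskip\noindent\emph{Conclusion.}
Since $N_r=0$, summing (\ref{step}) over $l$ gives $\E N_0\le2r\sqrt{k\nu\ln M}$. Then (\ref{base}) gives $\nu\le(4r+1)\sqrt{k\nu\ln M}$, and hence
\[ \ln M\ge\frac{n}{k(r+1)(4r+1)^2}\ge\frac{n}{50\,k\,r^3}.\qedhere \]
\end{proof}

\begin{cor}\label{cantor}
Let $F$ decide a set that shatters a set $I$ of $n\ge2$ indices.
\begin{enumerate}
\item Let $\epsilon>0$ and let $r>1/\epsilon$ be an integer. If $n$ is large enough in terms of $\epsilon$ and $r$, then $F$ tests at least $\exp(n^{1-\epsilon})$ points on some null tree over $I$ with at most $30\,n^r$ leaves.
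\item $F$ tests at least $\exp(n/(200\log^3n))$ points on some null tree over $I$ with at most $30\,n^{\log n}$ leaves.
\end{enumerate}
The same bounds hold for the number of calls by name, by value and by need.
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} to a subset of $I$ with $k^r$ elements. For (1), take $k=\lfloor n^{1/r}\rfloor$, so that $k^{r-1}/(50r^3)\ge n^{1-\epsilon}$ for large $n$. For (2), take $k=2$ and $r=\lfloor\log n\rfloor$, so that $k^r>n/2$. The last claim follows from Lemma~\ref{sharing}.
\end{proof}

For the Cantor space we can take $I=\{0,\dots,n-1\}$. The predicates in (1) are then pure programs of size and running time polynomial in $n$. Example~\ref{exceptions} searches them in polynomial time, whereas no pure program improves the exponent $n+1$ of Example~\ref{bergertable} to $n^{1-\epsilon}$.

\section{The sets that admit fast search}\label{characterization}

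Throughout this section, $K\subseteq2^\omega$ is searchable.

\subsection{One point for each trace}
A tree $T$ cannot distinguish points with the same trace on $\var(T)$. We would therefore like to test only the lexicographically least point of $K$ with each trace, although we have no access to $\var(T)$.

For a consistent assignment $s$, let $\delta_s$ be the least element of the closed set $K_s$. It is computable from $s$, one bit at a time, because consistency is decidable. Given $p$ defined on $K$, call $\alpha\in K$ a \emph{solution} if $p(\alpha)=1$. The solutions form a closed set. Let $\sigma_s$ be the least solution in $K_s$ if there is one, and $\delta_s$ otherwise. We look for boolean-valued functions $e$, $b$ and $c$ such that:
\begin{enumerate}
\item[(e)] $e(s)$ tells whether $K_s$ contains a solution.
\item[(b)] $b(s,i)=\sigma_s(i)$, provided $s$ is consistent.
\item[(c)] $c(s,t)$ tells whether $\sigma_s<\sigma_t$, provided $s$ and $t$ assign opposite values to some index and both $K_s$ and $K_t$ contain solutions.
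\end{enumerate}
We get $e(s)$ as $p(\sigma_s)$, and we get $b(s,i)$ by comparing the least solutions for the two values of bit $i$. The difficulty is the comparison. If it were done bit by bit, it would cause calls on behalf of indices that $T$ never reads. Instead we use $p$ to transmit its outcome. If $\sigma_s\ne\delta_s$, then $p(\sigma_s)=1$ and $p(\delta_s)=0$. So it suffices to apply $p$ to a sequence that equals $\sigma_s$ if $\sigma_s<\sigma_t$, and $\delta_s$ otherwise. This is not circular, because the computation of bit $i$ of that sequence can first enlarge $s$ at~$i$.

\begin{defi}\label{algorithm}
Define $e,b,c$ from $p$ by simultaneous recursion:
\begin{align*}
e(s)&=\If s\text{ is consistent}\Then p(\lambda i.b(s,i))\Else0,\\[1ex]
b(s,i)&=\begin{cases}
s(i)&\text{if }i\in\dom s,\\
\neg c(s_0,s_1)&\text{else if }e(s_0)\wedge e(s_1),\\
0&\text{else if }e(s_0),\\
1&\text{else if }e(s_1),\\
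\delta_s(i)&\text{otherwise,}
\end{cases}\\[1ex]
c(s,t)&=\begin{cases}
p(q_{s,t})&\text{if }p(\delta_s)=0,\\
\neg c(t,s)&\text{else if }p(\delta_t)=0,\\
\delta_s<\delta_t&\text{otherwise,}
\end{cases}
\end{align*}
where $s_0=s[i\mapsto0]$, $s_1=s[i\mapsto1]$ and
\[
q_{s,t}(i)=\begin{cases}
s(i)&\text{if }i\in\dom s,\\
b(s,i)&\text{else if }c(s[i\mapsto b(s,i)],t),\\
\delta_s(i)&\text{otherwise.}
\end{cases}
\]
The test $\delta_s<\delta_t$ looks for the first difference and does not involve $p$. Let $F_K=\lambda p.e(\emptyset)$. \qed
\end{defi}

\begin{thm}\label{upper}
The program $F_K$ is a quantifier for $K$. On any tree $T$, it tests at most as many points as $K$ has traces on $\var(T)$.
\end{thm}
\begin{proof}
Let $p$ be defined on $K$, with modulus $N$, and let $\mu(s)$ be the number of indices below $N$ that are not in $\dom s$. We prove, by course-of-values induction on $m$, that (b) for $i<N$, (e) and (c) hold for assignments with $\mu\le m$.

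\medskip\noindent\emph{Proof of (b) for $i<N$.}
This is clear if $i\in\dom s$. Otherwise $\mu(s_0),\mu(s_1)<m$, and so $e$ and $c$ are correct at $s_0$ and $s_1$. Since $K_s$ is the disjoint union of $K_{s_0}$ and $K_{s_1}$, each of the remaining cases gives $\sigma_s(i)$.

\medskip\noindent\emph{Proof of (e).}
For consistent $s$, the argument of $p$ agrees with $\sigma_s$ below $N$, and hence $e(s)=p(\sigma_s)$.

\medskip\noindent\emph{Proof of (c).}
We use a subsidiary induction on $\mu(s)+\mu(t)$. Suppose first that $p(\delta_s)=0$. For $i\in\dom s$ we have $q_{s,t}(i)=\sigma_s(i)=\delta_s(i)$. For any other $i<N$, the assignment $s'=s[i\mapsto\sigma_s(i)]$ has $\sigma_{s'}=\sigma_s$ and $\mu(s')<\mu(s)$, and the pair $s',t$ satisfies the proviso of (c). Hence $q_{s,t}$ agrees below $N$ with $\sigma_s$ if $\sigma_s<\sigma_t$, and with $\delta_s$ otherwise. As $p(\sigma_s)=1$ and $p(\delta_s)=0$, the value $p(q_{s,t})$ is correct.

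If $p(\delta_s)=1$ and $p(\delta_t)=0$, then $c(t,s)$ is correct by the case just treated, and $\sigma_s\ne\sigma_t$ by the proviso. If $p(\delta_s)=p(\delta_t)=1$, then $\sigma_s=\delta_s$ and $\sigma_t=\delta_t$, and their comparison terminates because they are different.

\medskip
Thus (e) and (c) hold for all assignments, and $F_K$ is a quantifier. With this known, the same arguments establish (b), and the description of $q_{s,t}(i)$, for all~$i$.

Now run $F_K$ on $T$, and let $V=\var(T)$. The arguments of the calls are applied only to indices supplied by $T$. Hence every assignment at which $e$, $b$ or $c$ is invoked has domain contained in $V$. The provisos of (b) and (c) hold at each invocation. So every tested point is $\delta_s$ or $\sigma_s$ for some $s$ with $\dom s\subseteq V$. For a point of $K$, both membership of $K_s$ and being a solution depend only on its trace on $V$. Therefore every tested point is the least element of $K$ with its trace.
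\end{proof}

\subsection{The characterizations}

\begin{thm}\label{dichotomy}
Let $d$ be the VC dimension of the searchable set $K$.
\begin{enumerate}
\item If $d$ is finite, then $K$ has a quantifier that tests at most $|T|^d$ points on every tree $T$.
\item If $d$ is infinite, then for every $k\ge2$, every program that decides $K$ tests at least $e^{k/400}$ points on some null tree with at most $30\,k^4$ leaves.
\end{enumerate}
In particular, $K$ can be searched by testing polynomially many points if and only if it has finite VC dimension.
\end{thm}
\begin{proof}
(1): By Theorem~\ref{upper} and Lemma~\ref{sauer}, since $|\var(T)|+1\le|T|$.

(2): Apply Theorem~\ref{main}, with $r=2$, to a shattered set of size $k^2$.
\end{proof}

For example, the sequences with at most $d$ ones fall under (1), and so do those with at most $d$ changes of value. The sequences with no two consecutive ones shatter every finite set of even indices, and so fall under~(2).

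The theorem takes no account of the magnitude of the indices. If we do take account of it, we can also characterize the number of calls under lazy evaluation. Let $\pi(n)$ be the number of prefixes of length $n$ of elements of $K$. A function of $x$ is \emph{quasi-polynomial} if it is bounded by $2^{(\log x)^{O(1)}}$.

\begin{thm}\label{growth}\leavevmode
\begin{enumerate}
\item $K$ has a quantifier that makes at most $(n+1)\pi(n)$ calls by need on every tree over $\{0,\dots,n-1\}$, for every $n$.
\item If $\pi(n)>n+1$, every program that decides $K$ tests at least $\pi(n)^{1/(400\log^4n)}$ points on some such tree with at most $30\,n^{\log n}$ leaves.
\end{enumerate}
Hence $K$ can be decided by need with a number of calls quasi-polynomial in $|T|+n$ if and only if $\pi$ is quasi-polynomial.
\end{thm}
\begin{proof}
(1) is Example~\ref{bergertable}. For (2), let $d$ be the largest size of a shattered subset of $\{0,\dots,n-1\}$. By Lemma~\ref{sauer}, we have $2\le d\le n$ and
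\[ d\ge\frac{\ln\pi(n)}{\ln(n+1)}\ge\frac{\ln\pi(n)}{2\log n}. \]
Now apply Corollary~\ref{cantor}(2) to that subset. The last claim follows from (1), (2) and Lemma~\ref{sharing}, because quasi-polynomial bounds are closed under composition and under raising to polylogarithmic powers.
\end{proof}

\section{Search without sharing}\label{nosharing}

The one-point compactification $\N_\infty$ consists of the sequences $0^n1^\omega$ and $0^\omega$. It has VC dimension $1$, and for it lazy evaluation realizes the bound of Theorem~\ref{dichotomy} in actual calls.

\begin{example}\label{ninfty}
Define $A$ from $p$ recursively by
\[ A=\tab\bigl(\lambda j.p(\lambda i.\If i\ge j\Then1\Else A(i))\bigr). \]
Suppose that $p$ is defined on $\N_\infty$. Let $m$ be least such that $p(0^m1^\omega)=1$, with $m=\infty$ if there is no such number. We claim that $A(j)$ tells whether $m\le j$. Indeed, by induction on $j$, the argument of $p$ in the definition of $A(j)$ is $0^{\min(j,m)}1^\omega$. Thus $A$ is the value of the selection functional for $\N_\infty$ in \cite[Section 3]{escardo08}, and $\lambda p.p(A)$ is a quantifier. By need, $A(j)$ is evaluated at most once, and only for $j\in\var(T)$. So there are at most $|\var(T)|+1\le|T|$ calls. \qed
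\end{example}

We show that the sharing in this example cannot be avoided by any choice of algorithm. A \emph{mistake tree} of depth $D$ for $K$, in the sense of Littlestone~\cite{littlestone}, gives an index $\ell(w)$ to each binary word $w$ of length less than $D$, in such a way that
\[ s_x=\{\ell(x_0\dots x_{t-1})\mapsto x_t\mid t<D\} \]
is a consistent assignment for every $x\in2^D$. The $D$ indices of $s_x$ are then necessarily distinct. Binary search gives a mistake tree of depth $D$ for $\N_\infty$, with indices below~$2^D$.

\begin{thm}\label{strict}
Let $R\ge4$, and let $K$ have a mistake tree of depth $D=2R^3$, with set of indices $I$. Under call-by-name or call-by-value, every program that decides $K$ makes at least $2^{R-1}$ calls on some null tree over $I$ with at most $(D+1)^2$ leaves.
\end{thm}
\begin{proof}
Divide the positions $t<D$ into consecutive groups of size $R^2$, numbered from $0$ to $2R-1$. For each $x\in2^D$, this divides the indices of $s_x$ into groups. The null tree $T_x$ goes through the groups in order, reads each of them up to its first disagreement with $s_x$, and stops as soon as it has found two disagreements. A leaf is determined by at most two positions, and so $|T_x|\le(D+1)^2$. Suppose that the program makes at most $M<2^{R-1}$ calls on each $T_x$.

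For $x\in2^D$ and $c\in2^R$, we define a path $v_0,v_1,\dots$ of $s_x$-successful nodes in the forest of calls, using Lemma~\ref{descent}. Let $v_0$ be the first $s_x$-successful root. Given $v_j$ with $j<R$, the path \emph{fails at $j$} if $\alpha_{v_j}$ agrees with $s_x$ on the whole of group $2j$ or on the whole of group $2j+1$. Otherwise $T_x$ finds two disagreements on $\alpha_{v_j}$, both within the first $2j+2$ groups. Let $i$ be the first or the second of them according to $c_j$, and let $v_{j+1}$ be the first $s_x$-successful $i$-child of~$v_j$.

All roots are reached on $T_x$, and so are all the $i$-children just considered. By Lemma~\ref{reached}, each choice is therefore made among at most $M$ nodes. It follows by induction that $v_j$, when it exists, is determined by $c$, the first $2j$ groups of $x$, and $j+1$ numbers between $1$ and~$M$.

Fix $c$ and choose $x$ uniformly at random. Given the first $2j$ groups of $x$, there are at most $M^{j+1}$ candidates for $v_j$. For any fixed $\alpha\in2^I$, the bit $x_t$ equals $\alpha(\ell(x_0\dots x_{t-1}))$ with probability $1/2$, whatever the earlier bits are. Hence each candidate agrees with $s_x$ on a given later group with probability $2^{-R^2}$. The probability that the path fails is thus at most
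\[ \sum_{j<R}2M^{j+1}2^{-R^2}\le2R\cdot2^{R(R-1)}2^{-R^2}=2R\cdot2^{-R}\le\tfrac12. \]

So there is $x$ for which at least $2^{R-1}$ values of $c$ give a complete path $v_0,\dots,v_R$. Two such paths separate at the first place where their values of $c$ differ, and hence they end at different nodes. All these nodes are reached on $T_x$, which contradicts $M<2^{R-1}$.
\end{proof}

\begin{cor}
The set $\N_\infty$ can be searched with at most $S$ calls by need on trees with $S$ leaves. Every program that decides it makes $\exp(\Omega(S^{1/6}))$ calls by name or by value on some tree with at most $S$ leaves, whose indices have $O(\sqrt S)$ binary digits. \qed
\end{cor}

\section{Technical remarks and further work}\label{technical}

\subsection{Other functionals}
Theorem~\ref{main} assumes only sensitivity. So it applies to any program for the fan functional, for equality of predicates on the Cantor space (comparing with the constant $0$), or for the measure of the set of solutions. Nor does the program have to be uniform in $n$. The bound holds for a program written to find or count solutions in the finite set $2^n$, for one particular~$n$.

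\subsection{Randomized search}
Suppose that $F$ terminates on all trees over $I$, but distinguishes $U_\beta$ from $\zero$ only for a fraction $\gamma$ of the points $\beta\in2^I$. The proof of Lemma~\ref{common} still applies to those points. In the proof of Theorem~\ref{main}, replace $|Z|$ and each $N_l$, in the quantities being estimated, by $0$ for all other $\beta$. The bounds by maxima remain true if we add the zero vector to each family of vectors. Since $h$ is independent of $\beta$, the term $\nu$ on the left of (\ref{base}) becomes $\gamma\nu$, and we get
\[ \ln(M+1)\ge\frac{\gamma^2n}{50\,k\,r^3}. \]

Now consider a search program that receives a sequence of random bits as a further argument, always terminates, and errs with probability at most $1/3$ on each tree. For every $\beta$, it is right on both $\zero$ and $U_\beta$ with probability at least $1/3$. So some fixed sequence, which we treat as a first-order primitive, gives $\gamma\ge1/3$. Hence the worst-case number of tests obeys the same bound, up to a constant factor in the exponent.

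\subsection{Other languages}
Sections~\ref{forest} and~\ref{lower} use only (E1), (E2) and a sound monotone semantics. They do not depend on the absence of products, sums or recursive types. They do not cover parallel-or, which violates (E1), or implementations that inspect the code of the predicate.

\subsection{Open questions}
We do not know whether trees of some fixed polynomial size can force $2^{\Omega(n)}$ tests, or what the best exponent is in place of $1/4$ in Theorem~\ref{dichotomy}. We also do not know whether every searchable set of finite VC dimension can be searched by need with a number of \emph{calls} polynomial in $|T|$ alone. Finite dimension is necessary, by Theorem~\ref{dichotomy} and Lemma~\ref{sharing}. Tabulating Definition~\ref{algorithm} does not establish sufficiency, because exponentially many assignments $s$ may determine the same point $\delta_s$.

\section{Concluding remark on topology and dimension}\label{conclusion}

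In~\cite{escardo08}, compactness explains why a set can be searched, and searchability is invariant under computable homeomorphism. The number of points that have to be tested is not. Code each $\alpha\in2^\omega$ by the sequence, indexed by binary words $u$, that tells whether $u$ is a prefix of $\alpha$. No two indices are shattered by these codes, and so the Cantor space is computably homeomorphic to a set of VC dimension $1$. By Theorem~\ref{dichotomy}, the copy can be searched with linearly many tests, whereas the original needs exponentially many.

The two theories thus rest on different ways in which an infinite set can resemble a finite one. Compactness says that finitely many observations suffice for any given predicate. Finite VC dimension says that any $m$ observations have only polynomially many joint outcomes. A program that can watch its argument needs only the first property in order to search economically, and a pure program needs both.

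\end{document}
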